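\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Short proofs of the split-and-glue theorems for nucleation-free graphs with implied nonedges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheng, Sitharam, Streinu and Sims use an operation called split-and-glue to construct independent graphs that have implied nonedges but no rigid subgraph on five or more vertices.
Their two main theorems say that a double-butterfly split-and-glue preserves independence, and that an independent graph produced by a safe split-and-glue has an implied nonedge.
We give short proofs of both.
For the first, we fold the two butterflies onto one, after which only vertices of degree at most three need to be considered.
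The argument is the same for the 3-dimensional generic rigidity matroid and for Whiteley's cofactor matroid.
For the second, we show that the split graph becomes dependent when its key gluing pairs are added, and then apply submodularity once.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The problem of describing the independent graphs of the 3-dimensional generic rigidity matroid $\mathcal{R}_3$ goes back to Maxwell \cite{Maxwell}.
The maximality conjecture predicts that $\mathcal{R}_3$ equals Whiteley's $C^1_2$-cofactor matroid $\mathcal{M}_{K_5}$ \cite{W96}, which Clinch, Jackson and Tanigawa \cite{CJT} proved to be the unique maximal abstract 3-rigidity matroid.
See \cite{JJV} for recent work on this conjecture.
One difficulty, absent in the plane, is that a graph can fix the distance between two nonadjacent vertices without containing a \emph{nucleation}, that is, a rigid subgraph on at least five vertices.

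Rings of butterflies, considered by Tay \cite{Tay} and by Jackson and Jord\'an \cite{JJ}, are the basic examples.
Cheng, Sitharam and Streinu \cite{CSS} gave an inductive construction of further examples, which they and Sims \cite{CSSS} developed into the \emph{split-and-glue} operation.
It cuts a graph open at a nonedge and attaches a second graph, the ear, across the cut.
The main results of \cite{CSSS} are its Theorem 5, on independence, and its Theorem 6, on implied nonedges.
We know of no proofs of them outside \cite{CSS,CSSS}.
This paper proves both at full strength by simpler arguments.

The proof of independence in \cite{CSSS} uses a special framework.
The two copies of each split vertex coincide, six vertices of the ear occupy the corners of a square, and the centers of the two butterflies are distinct points on the axis of the square.
Two lemmas compute the stresses in this position, and a case analysis concludes.
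We keep the coincident copies, a device that comes from Whiteley's work on vertex splitting \cite{W90,W96}.
The new step is to let the two centers coincide as well and to leave everything else generic.
The ear then lies on top of a single butterfly, and no stress has to be computed.

The proof in \cite{CSSS} that there is an implied nonedge constructs a 2-thin cover of the glued graph.
It shows that this cover is independent using vertex splits and $k$-sums, and evaluates its inclusion-exclusion count through two further lemmas.
We keep the \emph{rank-sandwich} idea of \cite{CSS,CSSS}, which is to compare an upper bound on the rank with the number of edges.
We also keep the counting argument behind the rank bound of \cite{JJ}.
However, we need no cover of the split graph or of the glued graph.
We carry one spanning set across the split, and submodularity accounts for the gluing.

\subsection{Organization}
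Section \ref{sec:background} lists the standard facts that we use, and Section \ref{sec:contributions} states the results.
Section \ref{sec:warmup} looks at a ring of butterflies as an illustration, on which no proof depends.
The main proofs are in Section \ref{sec:sg}.
Section \ref{sec:dependent} applies them to a question from \cite{CSSS}, and Section \ref{sec:open} poses two problems.

\subsection{Background}
\label{sec:background}
We work in an abstract 3-rigidity matroid \cite{Graver,GSS}, with rank function $r$, on a complete graph containing all the vertices under discussion.
We assume that isomorphic graphs have equal rank, as does the proof of \cite[Lemma 10]{CSSS}.
Both $\mathcal{R}_3$ and $\mathcal{M}_{K_5}$ are such matroids.
A set of pairs of vertices \emph{spans} the pairs in its closure.
A nonedge of $G$ is \emph{implied} if $G$ spans it, and $G$ is \emph{rigid} if all its nonedges are implied.
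We use three elementary facts, for which see \cite{Graver,GSS,DL}.
\begin{itemize}
\item[(A)] If a vertex has degree at most three in a graph, then no circuit of that graph passes through it.
\item[(B)] A graph on $n\geq 3$ vertices has rank at most $3n-6$, with equality exactly when it is rigid.
In particular, independent graphs are \emph{sparse}: any $n\geq 3$ vertices induce at most $3n-6$ edges.
\item[(C)] A rigid graph on at least four vertices is 3-connected.
\end{itemize}

Self-stresses can be described for $\mathcal{R}_3$ and $\mathcal{M}_{K_5}$ at the same time.
For $\mathcal{R}_3$, points lie in $\mathbb{R}^3$, and $L(p,q)$ is the line spanned by $p-q$.
For $\mathcal{M}_{K_5}$, points lie in $\mathbb{R}^2$, and $L(p,q)$ is the line spanned by $(s^2,st,t^2)$, where $(s,t)=p-q$.
A \emph{framework} $G(p)$ assigns a point $p_x$ to each vertex $x$, with adjacent vertices at distinct points.
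A \emph{self-stress} assigns to the edges $xy$ vectors
\[
f_{xy}=-f_{yx}\in L(p_x,p_y)
\qquad\text{such that}\qquad
\sum_{y:\,xy\in G} f_{xy}=0\quad\text{at every vertex } x.
\]
Self-stresses correspond to linear dependencies among the rows of the rigidity or cofactor matrix.
Hence $G$ is independent if and only if some framework of $G$, or equivalently every generic one, has only the zero self-stress.
For four generic points $p_0,\dots,p_3$, the three lines $L(p_0,p_i)$ are linearly independent.
In the first case this holds because the points are not coplanar, and in the second by the Vandermonde determinant.

\smallskip\noindent
\textbf{Notation and Conventions.}
We identify a graph with its edge set, so $|G|$ is its number of edges.
Its vertex set is $V(G)$.
For a set $A$ of pairs and a set $X$ of vertices, $A[X]$ is the set of pairs in $A$ with both ends in $X$.

\section{Contributions}
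\label{sec:contributions}

We recall the construction from \cite{CSSS}.
\begin{itemize}
\item Let $ab$ be a nonedge of a \emph{base graph} $G$.
A \emph{split graph} $G^s$ is obtained by replacing $a$ with two new vertices $a_1,a_2$ and $b$ with two new vertices $b_1,b_2$, called their \emph{copies}.
Each edge at $a$ or $b$ is given to exactly one copy of that vertex.
Thus $|G^s|=|G|$, and the four copies are pairwise nonadjacent in $G^s$.
\item An \emph{ear} is a graph $H$ that meets $G^s$ only in some of the four copies, called the \emph{gluing vertices}.
Its other vertices are new.
The result of the \emph{split-and-glue} is $G^s:H=G^s\cup H$, which has $|G|+|H|$ edges.
\item A \emph{butterfly} is $K_5$ minus two disjoint edges, called its \emph{hinges}.
The \emph{double-butterfly} is the ear with inner vertices $u,v,c,c'$ and the following 16 edges:
\[
cu,\ cv,\ c'u,\ c'v;\qquad
xu,\ xv,\ xc\ \text{ for } x\in\{a_1,b_1\};\qquad
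xu,\ xv,\ xc'\ \text{ for } x\in\{a_2,b_2\}.
\]
It consists of two butterflies with the common hinge $uv$.
\item A \emph{safe} split-and-glue satisfies conditions on 2-thin covers of $G$ and $H$, given in Section \ref{sec:implied}.
Its base graph is independent, and it comes with a set $F$ of \emph{key gluing pairs}, each of the form $a_ib_j$.
\end{itemize}

The first statement is auxiliary.
It is \cite[Theorem 4]{CSSS} with the added hypothesis that the gluing vertices are nonadjacent.
This hypothesis holds for the double-butterfly, and Remark \ref{rem:adjacent} shows that it cannot be dropped.

\begin{theorem}[Split-and-glue creates no nucleation]
\label{thm:nf}
Let $G$ be sparse, let $G^s$ and $H$ be nucleation-free, and suppose that no edge of $H$ joins two gluing vertices.
Then $G^s:H$ is nucleation-free.
\end{theorem}

The next two statements are the main theorems, \cite[Theorems 5 and 6]{CSSS}.

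\begin{theorem}[A double-butterfly ear preserves independence]
\label{thm:ind}
Let the matroid be $\mathcal{R}_3$ or $\mathcal{M}_{K_5}$.
If $G$ is independent and $H$ is the double-butterfly, then $G^s:H$ is independent for every split graph $G^s$ of $G$.
\end{theorem}

\begin{theorem}[A safe split-and-glue gives implied nonedges]
\label{thm:implied}
Suppose that a safe split-and-glue, with any ear, produces an independent graph $G^s:H$.
Then $G^s:H$ spans every key gluing pair, and at least one of these pairs is a nonedge.
In particular, $G^s:H$ has an implied nonedge.
\end{theorem}

Together the three theorems give the construction of \cite[Corollary 2]{CSSS}.

\begin{corollary}[Independent nucleation-free graphs with implied nonedges]
\label{cor:main}
In $\mathcal{R}_3$ or $\mathcal{M}_{K_5}$, consider a safe split-and-glue in which $G^s$ is nucleation-free and $H$ is the double-butterfly.
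Then $G^s:H$ is independent, is nucleation-free, and has an implied nonedge.
\end{corollary}

\begin{proof}
By (C), a nucleation of $H$ would lie in one butterfly.
A butterfly has five vertices and only eight edges, so $H$ is nucleation-free.
Now apply Theorems \ref{thm:nf}, \ref{thm:ind} and \ref{thm:implied}.
\end{proof}

The last open problem in \cite{CSSS} asks whether two edges can be added to the double-butterfly so that the construction also preserves the number of flexes.
Such an ear has 8 vertices and 18 edges.
Our proof of Theorem \ref{thm:implied} shows that it can never be used after a safe split.

\begin{theorem}[Dense ears give dependent graphs]
\label{thm:dependent}
Let $G^s$ come from a safe split, and let $H$ be an ear with four gluing vertices and at least $3|V(H)|-6$ edges.
Then $G^s:H$ is dependent.
\end{theorem}

\section{Warm-up: splitting a ring of butterflies}
\label{sec:warmup}

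Let $G$ be a ring of seven butterflies, in which consecutive butterflies share a hinge.
With its cover by the seven butterflies, $G$ is a base graph for a safe split-and-glue \cite[Section 3]{CSSS}.
Split a hinge $ab$ so that $G^s$ is a chain of butterflies with end hinges $a_1b_1$ and $a_2b_2$, and put $F=\{a_1b_1,a_2b_2\}$.

Since $K_5$ is a circuit, a butterfly together with one hinge spans the other hinge.
Passing along the chain, we see that $G^s\cup F$ is dependent.
For the same reason, adding $F$ to the double-butterfly raises its rank by at most one.
The proof of Theorem \ref{thm:implied} uses only these two properties of the split graph and the ear.
Lemmas \ref{lem:bases} and \ref{lem:split} establish them for every safe split-and-glue.

\begin{remark}
\label{rem:adjacent}
Glue to this chain the ear consisting of the edge $a_1b_1$ and a path $a_2wb_2$.
With the cover $\{a_1,b_1\},\{a_2,w,b_2\}$, this is a safe ear in the sense of \cite{CSSS}.
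The chain and the ear are nucleation-free.
Their union is independent, as one sees by applying (A) repeatedly, starting at $w$.
But the first butterfly together with $a_1b_1$ is a nucleation.
So Theorem 4 and Corollary 1 of \cite{CSSS} need a restriction on edges between gluing vertices.
With the restriction in Theorem \ref{thm:nf}, they follow from Theorems \ref{thm:nf} and \ref{thm:implied}.
The two main theorems are not affected.
\end{remark}

\section{Split-and-glue}
\label{sec:sg}

The three subsections can be read independently of one another.
Throughout, $K$ denotes $G^s:H$.

\subsection{Preserving nucleation-freeness}
\label{sec:nf}

The following is the edge count of \cite{CSSS}, with the added hypothesis supplying a strict inequality.

\begin{proof}[Proof of Theorem \ref{thm:nf}]
Suppose that $K$ has a nucleation $N$, with vertex set $U$.
By passing to a basis, we may assume that $N$ is independent and $|N|=3|U|-6$.
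Put $U_1=U\cap V(G^s)$, $U_2=U\cap V(H)$ and $k=|U_1\cap U_2|$.
Both $G^s$ and $H$ are induced subgraphs of $K$ and are nucleation-free, so neither $U_1$ nor $U_2$ equals $U$.
Hence $U_1\cap U_2$ separates $N$, and $k\geq 3$ by (C).

The graph $N[U_2]\subseteq H$ has at least four vertices, and it is neither $K_4$ nor a nucleation.
It is therefore not rigid, and $|N[U_2]|\leq 3|U_2|-7$ by (B).
Undoing the split maps the edges of $N[U_1]$ injectively to edges of $G$ on at most $|U_1|-k+2$ vertices.
This number is at least three, and $G$ is sparse.
Hence
\[
|N|\leq \bigl(3(|U_1|-k+2)-6\bigr)+\bigl(3|U_2|-7\bigr)=3|U|-7,
\]
a contradiction.
\end{proof}

\subsection{Preserving independence by folding the double-butterfly}
\label{sec:ind}

We fold $K$ onto the union of $G$ and one butterfly.
This forces a self-stress to vanish outside the ear, and the ear can then be removed one vertex at a time.

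\begin{proof}[Proof of Theorem \ref{thm:ind}]
Form a graph $G^+$ from $G$ by adding a vertex $c$ joined to $a,b$, and then vertices $u$ and $v$, each joined to $a,b,c$.
By (A), $G^+$ is independent.
Define $\varphi:V(K)\to V(G^+)$ by
\[
\varphi(a_1)=\varphi(a_2)=a,\qquad \varphi(b_1)=\varphi(b_2)=b,\qquad \varphi(c')=c,
\]
with all other vertices fixed.
Then $\varphi$ maps the edges of $G^s$ bijectively to those of $G$, and it maps the edges of $H$ to edges of $G^+\setminus G$.
Take a generic framework $G^+(q)$, and place each vertex $x$ of $K$ at $p_x=q_{\varphi(x)}$.
It suffices to show that every self-stress $f$ of $K(p)$ is zero.

For each edge $xy$ of $G^+$, let $g_{xy}$ be the sum of $f_{x'y'}$ over the edges $x'y'$ of $K$ with $\varphi(x')=x$ and $\varphi(y')=y$.
Then $g_{xy}=-g_{yx}\in L(q_x,q_y)$.
The equilibrium equation for $g$ at $x$ is the sum of those for $f$ at the vertices of $\varphi^{-1}(x)$.
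So $g$ is a self-stress of $G^+(q)$, and hence $g=0$.
For an edge of $G$, the sum defining $g$ has a single term.
Therefore $f$ vanishes on $G^s$.

Each gluing vertex has just three edges outside $G^s$, and they lead to the points $q_u,q_v,q_c$.
The three corresponding lines are linearly independent, so equilibrium forces $f$ to vanish on these edges.
This leaves two edges at each of $c$ and $c'$, leading to $q_u$ and $q_v$, and $f$ vanishes on them for the same reason.
Thus $f=0$.
\end{proof}

\subsection{Obtaining implied nonedges from a safe split}
\label{sec:implied}

A \emph{2-thin cover} $\mathcal{X}$ of a graph $J$ is a family of pairwise incomparable subsets of $V(J)$ of size at least two, called \emph{clusters}.
Every edge must lie in a cluster, and two clusters may have at most two common vertices.
Let $d(e)$ be the number of clusters containing the pair $e$.
The \emph{shared set} $S(\mathcal{X})$ consists of the pairs, edges or not, with $d(e)\geq 2$.
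If $T\supseteq S(\mathcal{X})$ is a set of pairs, each lying in a cluster, put
\[
IE(J,\mathcal{X},T)=\sum_{X\in\mathcal{X}} r\bigl((J\cup T)[X]\bigr)-\sum_{e\in T}\bigl(d(e)-1\bigr).
\]
For a set $X\subseteq V(G)$ and a vertex $x\in X\cap\{a,b\}$, let $C_x(X)$ be the set of copies of $x$ that have a $G^s$-neighbor in $X$.

\begin{definition}[Safe split and safe split-and-glue]
\label{def:safe}
The split is \emph{safe} if $G$ has a 2-thin cover $\mathcal{X}$, with shared set $S$, such that the following hold.
Here $X,Y$ are clusters and $x\in X\cap\{a,b\}$.
\begin{itemize}
\item[(S1)] $G$ and $S$ are each independent, $ab\in S$, and $IE(G,\mathcal{X},S)=|G|$.
\item[(S2)] If $X$ contains a pair of $S\setminus G$, then $|C_x(X)|\leq 1$.
\item[(S3)] If $X\cap Y$ is a nonedge $xw$ other than $ab$, then $C_x(X)=C_x(Y)$.
\end{itemize}
The split-and-glue is \emph{safe}, with set of key gluing pairs $F$, if in addition the following hold.
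\begin{itemize}
\item[(S4)] $F$ is a set of pairs $a_ib_j$ of gluing vertices.
It contains $a_ib_j$ whenever some cluster $X\supseteq\{a,b\}$ has $C_a(X)=\{a_i\}$ and $C_b(X)=\{b_j\}$.
\item[(S5)] $H$ has a 2-thin cover $\mathcal{Y}$ such that every pair of $F$ lies in a cluster, the set $T=S(\mathcal{Y})\cup F$ is independent, and $IE(H,\mathcal{Y},T)=r(H)+1$.
\end{itemize}
\end{definition}

Every safe split-and-glue in the sense of \cite[Section 5.3]{CSSS} satisfies this definition.
Condition (S1) is the requirement there on a safe base graph, and (S2) and (S3) come from conditions (i) and (ii) on a safe nonedge-split.
The key gluing pairs are defined there as the pairs of copies lying in a cluster of a cover induced on $G^s$.
No cluster of that cover contains both copies of a vertex, and for $X$ as in (S4) the set $(X\setminus\{a,b\})\cup\{a_i,b_j\}$ is one of its clusters.
This gives (S4).
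Finally, (S5) follows from conditions (ii) and (iii) on a safe ear, because the glue matches the key gluing pairs of the two sides.
We do not need the other requirements of \cite{CSSS}.

The first lemma is the counting argument behind the rank bound of Jackson and Jord\'an \cite{JJ}, with the bases chosen cluster by cluster.

\begin{lemma}[Union of cluster bases]
\label{lem:bases}
Let $J,\mathcal{X},T$ be as above, with $T$ independent.
For each cluster $X$, extend $T[X]$ to a basis $B_X$ of $(J\cup T)[X]$.
Then $B=\bigcup_X B_X$ contains $T$, spans $J\cup T$, and has exactly $IE(J,\mathcal{X},T)$ elements.
\end{lemma}

\begin{proof}
The first two claims hold because every pair of $J\cup T$ lies in a cluster.
The sum $\sum_X|B_X|$ counts each $e\in T$ exactly $d(e)$ times.
It counts each other pair of $B$ once, since such a pair is not shared.
\end{proof}

\begin{lemma}[The key gluing pairs close a circuit]
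\label{lem:split}
If \textup{(S1)--(S4)} hold, then $G^s\cup F$ is dependent.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:bases} to $G,\mathcal{X},S$.
By (S1), $|B|=|G|$ and $ab\in B$.
We carry $B$ across the split.

Call a cluster \emph{active} if it contains a pair of $S\setminus G$.
For an active cluster $X$, let $\sigma_X$ be the injective map on $X$ that sends each $x\in X\cap\{a,b\}$ to the copy in $C_x(X)$ and fixes all other vertices.
This copy is unique by (S2), and if there is none, $\sigma_X$ fixes $x$.

For $e\in G$, let $e^s$ be the corresponding edge of $G^s$.
Then $e^s=\sigma_X(e)$ for every active cluster $X$ containing $e$.
For $e\in S\setminus G$ other than $ab$, define $e^s=\sigma_X(e)$, where $X$ is any cluster containing $e$.
By (S3), the choice of $X$ does not matter.
So $ab$ is the only pair that can have several images.
Put
\[
F'=\{\sigma_X(ab): X\in\mathcal{X},\ a,b\in X\},
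\qquad
D=\{e^s: e\in B,\ e\neq ab\}\cup F'.
\]

We claim that $D$ spans $G^s$.
Let $e$ be an edge of $G$, and let $X$ be a cluster containing it.
If $X$ is active, then $B_X$ spans $e$, and so its isomorphic copy $\sigma_X(B_X)\subseteq D$ spans $e^s$.
Otherwise $(G\cup S)[X]=G[X]$ is independent, so $e\in B_X$ and $e^s\in D$.
This proves the claim.
Since $F'$ is disjoint from $G^s$, we get
\[
r(G^s\cup F')\leq |D|\leq |G|-1+|F'|<|G^s\cup F'|.
\]

Thus $G^s\cup F'$ contains a circuit.
Every pair of $F'$ joins $\{a,a_1,a_2\}$ to $\{b,b_1,b_2\}$, so $a$ and $b$ have degree at most three in $G^s\cup F'$.
By (A), the circuit avoids $a$ and $b$.
By (S4), it then lies in $G^s\cup F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:implied}]
The set $F$ is contained in a 4-cycle, so $r(F)=|F|$ by (A).
Lemma \ref{lem:split} gives $r(G^s\cup F)\leq |G|+|F|-1$.
By submodularity,
\begin{equation}
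\label{eq:sub}
r(K\cup F)\leq r(G^s\cup F)+r(H\cup F)-r(F)\leq |G|-1+r(H\cup F).
\end{equation}
By Lemma \ref{lem:bases} and (S5), $r(H\cup F)\leq r(H)+1\leq |H|+1$.
Hence $r(K\cup F)\leq |G|+|H|=r(K)$, and $K$ spans $F$.
Finally, $F\not\subseteq K$, since otherwise the independent graph $K$ would contain the dependent graph $G^s\cup F$.
\end{proof}

\begin{remark}
The proof in \cite{CSSS} also shows that the other shared nonedges of the two covers become implied nonedges of $K$.
The sets above give this too.
Let $B^H\supseteq T$ be the set that Lemma \ref{lem:bases} provides for the ear, and put $F''=F'\setminus F$.
Every pair of $F''$ meets $a$ or $b$, so $K\cup F''$ is independent by (A).
It is spanned by $D\cup B^H$, which has at most $|K|+|F''|$ elements, so these two sets have the same closure.
By (A) again, $K$ alone spans every pair of $D\cup B^H$ that avoids $a$ and $b$.
\end{remark}

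\section{Ears that yield dependent graphs}
\label{sec:dependent}

Inequality \eqref{eq:sub} uses neither (S5) nor the independence of $K$, so it applies to ears that are not safe.

\begin{proof}[Proof of Theorem \ref{thm:dependent}]
Let $F$ consist of all four pairs $a_ib_j$, so that (S4) holds.
By (B), we have $r(H\cup F)\leq 3|V(H)|-6\leq |H|$.
Then \eqref{eq:sub} gives $r(G^s:H)\leq |G|+|H|-1$, which is less than the number of edges of $G^s:H$.
\end{proof}

\section{Open problems}
\label{sec:open}

\begin{itemize}
\item The proof of Theorem \ref{thm:ind} uses a matrix representation in order to place two vertices at one point.
Does the theorem hold in every abstract 3-rigidity matroid in which isomorphic graphs have equal rank?
\item Theorem \ref{thm:dependent} concerns only safe splits.
For which other splits of an independent graph can two edges be added to the double-butterfly with the result still independent?
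\end{itemize}

\end{document}
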